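```latex
\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\P}{{\sf P}}
\newcommand{\E}{{\sf E}}
\newcommand{\D}{{\sf D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wR}{\widetilde R}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\st}[1]{\par\medskip{\sc #1}}
\newcommand{\pf}{\par\smallskip P\,r\,o\,o\,f. }

\title{The exact constant in the Berry--Esseen inequality for Poisson
and mixed Poisson random sums of non-negative summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\centerline{\bf Abstract.}\smallskip
Let $F_\lambda$ be the distribution function of a standardized Poisson
random sum with intensity $\lambda$ and non-negative summands. For all
$\lambda>0$ and all summand distributions with finite third moment we prove
that
$$
\sup_x|F_\lambda(x)-\Phi(x)|\le C_P\frac{\E X^3}{(\E X^2)^{3/2}\sqrt\lambda},
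\qquad C_P=0.2660\ldots,
$$
where $C_P$ is the least constant that serves for the Poisson distribution
itself. Thus the constant is exact, and it is attained at degenerate summands.
The same constant is exact for infinitely divisible laws with jumps of one
sign, and in the approximation of mixed Poisson sums of non-negative summands
by normal mixtures. The proof uses no smoothing inequality. It analyses a
distribution for which the inequality is violated the most.
\par}

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be independent and identically distributed with
$0<\E|X|^3<\infty$, and let $N_\lambda$ be an independent Poisson random
variable with mean $\lambda$. Write $F_\lambda$ for the distribution function
of $(X_1+\ldots+X_{N_\lambda}-\lambda\E X)/\sqrt{\lambda\E X^2}$, and
$\Phi$, $\phi$ for the standard normal distribution function and density. The
Berry--Esseen inequality for Poisson random sums reads
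$$
\rho(F_\lambda,\Phi)\equiv\sup_x|F_\lambda(x)-\Phi(x)|\le
C\frac{\E|X|^3}{(\E X^2)^{3/2}\sqrt\lambda}.\eqno(1)
$$
In its principal application the sum is the total claim of an insurance
portfolio, so that $X\ge0$.

The search for the least $C$ in (1) began with the value $2.23$ (Rotar, 1972).
Michel (1993) showed that every constant admissible in the classical
Berry--Esseen inequality is admissible in (1). Korolev and Shevtsova (2009)
obtained $0.3051$, which is below Esseen's lower bound $0.4097\ldots$ for the
classical constant. The best upper bound known to us, for general as well as
for non-negative summands, is $0.3031$; see (Shevtsova, 2014) and (Shevtsova,
2019, theorem 3.6).

In the other direction, the choice $X\equiv1$ shows that $C$ is at least
$$
C_P=\sup_{\lambda>0,\ k=0,1,\ldots}\sqrt\lambda\,\Big[\P(N_\lambda\le k)-
\Phi\Big(\frac{k-\lambda}{\sqrt\lambda}\Big)\Big].\eqno(2)
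$$
This lower bound is due to Shevtsova (2014, 2019). The pair $k=6$,
$\lambda=6.42$ gives $C_P>0.26601$. This slightly exceeds the limit
$C_\infty=2/(3\sqrt{2\pi})=0.265961\ldots$ of the maximum over $k$ as
$\lambda\to\infty$. Hence the supremum in (2) is attained at a finite
$\lambda$, and the exact constant cannot be found from asymptotics alone.

We prove that for non-negative summands the exact constant in (1) is $C_P$.
Supposing the contrary, we take a worst counterexample. Its optimality
determines the probabilities of certain intervals adjacent to the point of
largest deviation. A Stein identity then compares it with a Poisson law whose
``number of events'' is allowed to be real. The comparison leaves so little
room that almost all jumps must have almost the same size, and such a law can
be compared with a true Poisson law.

The plan of differentiating at a worst counterexample and finishing with a
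local comparison was used by He and Cheng (2026). They proved the classical
inequality for identically distributed summands with Esseen's constant for
$n\ge2\lceil\exp(10^{17})\rceil$. Here every $\lambda$ has to be treated, and
their first-order Edgeworth analysis is replaced by inequalities which become
equalities for Poisson laws. We also use Lindeberg's replacement method and the
method of Stein (1972) in the zero-bias form of Goldstein and Reinert (1997).
Our Stein functions come from differentiation along an exponential family, a
device applied to the binomial law in (Alfers and Dinges, 1984) and (Zubkov
and Serov, 2013).

Section 2 contains the basic theorem, stated for infinitely divisible laws, and
its proof. Poisson and mixed Poisson sums are treated in Sections 3 and 4.

\section{The basic result}

\subsection{Formulation and discussion}

Let $K$ be a probability measure on $[0,\infty)$, let $Y$ have the distribution
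$K$, and assume that $L=\E Y<\infty$. Let $S$ be independent of $Y$ with
$$
\E e^{itS}=\exp\int\frac{e^{ity}-1-ity}{y^2}\,K(dy),
$$
the integrand being $-t^2/2$ at $y=0$. This is the general infinitely divisible
law without negative jumps having mean 0, variance 1 and finite third moment.
Here $\E S^3=L$.

\st{Theorem 1.} {\it We have $0.26601<C_P\le0.26607$, and for every $K$}
$$
\sup_x|\P(S\le x)-\Phi(x)|\le C_PL.
$$

\st{Remark 1.} Equality holds for a standardized Poisson law. By reflection the
theorem also covers laws without positive jumps.

\st{Remark 2.} We do not settle the case of jumps of both signs. There the
best constant remains between $C_P$ and $0.3031$. Nor do we prove that the
maximum in (2) is attained at $k=6$.

\subsection{Auxiliary statements}

\subsubsection{Extremal laws and the lower deviation}

Fix $C\in[0.26601,\,0.26607]$ and put $\phi_0=\phi(0)$, so that
$\phi_0\le\frac32C$. Let
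$$
H_+(K,x)=\P(S\le x)-\Phi(x)-CL,\qquad H_-(K,x)=\Phi(x)-\P(S<x)-CL.
$$
Square brackets as in $f[u,v]$ denote divided differences, and $\D$ denotes
variance. Set $d=(L-Y)_+$ and $e_j=\E d^j/L^j$. Let
$I_j(u)=\int_0^\infty s^je^{-su-s^2/2}ds$. Then $I_0=(1-\Phi)/\phi$ and
$I_{j+1}=jI_{j-1}-uI_j$ for $j\ge1$. The function $1/I_0$ is convex, with
derivative in $(0,1)$ (Sampford, 1953).

\st{Lemma 1.} {\it If $\sup H_\pm>0$, then this supremum is attained. At a
maximum of $H_-$ we have $Y\le1.69L$. At a maximum of $H_+$}
$$
Y\le2L,\quad \D Y\le0.38L^2,\quad e_1\le0.263,\quad e_2\le0.2.\eqno(3)
$$

\pf Along a maximizing sequence $L\le1/C$, and $x$ is bounded by Chebyshev's
inequality. So the measures $K$ are tight. The functionals $H_\pm$ are upper
semicontinuous, whence a maximum exists. Clearly $L>0$ there.

Let $y(p)$ be the quantile function of $Y$ and let $0<r<1$. Split $S$ into
independent parts $S'$, $S''$ corresponding to $p\le r$ and $p>r$.
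Conditionally on $S''$ apply the inequality $H_\pm\le\max H_\pm$ to
$S'/\sqrt r$. This replaces $S'$ by a normal variable at the cost
$\max H_\pm+Cr^{-3/2}\int_0^ry(p)dp$. Now turn the remaining jumps into normal
variance continuously, in increasing order. When the normal component has
variance $p$, Taylor's formula shows that the distribution function changes at
the rate $\frac16y(p)p^{-3/2}$ times an average of $\phi''$. Since
$-\phi_0\le\phi''\le2\phi(\sqrt3)$, we obtain
$$
L\le r^{-3/2}\int_0^ry(p)\,dp+\beta_\pm\int_r^1y(p)p^{-3/2}dp,
\qquad\beta_+=\tfrac14,\quad\beta_-=0.112.
$$
Letting $r\to1$ gives $(1-\beta_\pm)Y\le\frac32L$.

For $H_+$ put $t=\sqrt r$ and $\mathcal L=L^{-1}\int_0^ry(p)dp$. Chebyshev's
integral inequality on $[r,1]$ gives
$1\le\mathcal L/t^3+(1-\mathcal L)/(2t(1+t))$, that is,
$$
\mathcal L\ge r^2-(1-r)\frac{t^2(1-t)^2}{2+2t-t^2}\ge r^2-\frac{1-r}{40}.
$$
Hence $Y/L$ is dominated in the convex order by the law with quantile function
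$(2p+\frac1{40}){\bf1}(p>p_0)$, where $40p_0^2=1-p_0$. For that law the
variance, $e_1$ and $e_2$ equal $0.3786\ldots$, $0.2626\ldots$ and
$0.1991\ldots$ The lemma is proved.

\medskip
Let $K$ have bounded support. For bounded $\zeta$ let $S_\zeta$ be the centered
variable obtained by multiplying each jump $y$ of $S$ by $\zeta(y)$ and the
normal component by $\zeta(0)$. Its variance is $\|\zeta\|^2=\E\zeta(Y)^2$.
Mecke's formula and Gaussian integration by parts give
$\E S_\zeta f(S)=\E\zeta(Y)f[S,S+Y]$. In particular, for all $u$
$$
\E\big[\zeta(Y)Y^{-1};\,u-Y<S\le u\big]=-\E[S_\zeta;\,S\le u]
\le\tfrac12\|\zeta\|.\eqno(4)
$$
If $K(\{0\})>0$, then $S$ has a smooth density, and terms with $Y=0$ are
understood as limits. Put
$$
\mathcal Af(u)=\E f[u,u+Y]-uf(u),\qquad
\langle f\rangle=\E\big[Y^{-1}f(S+Y);\,S\le x<S+Y\big].
$$
Taking $\zeta\equiv1$ and cutting $f$ off at $x$, we get
$$
\E[\mathcal Af(S);\,S\le x]=\langle f\rangle,\qquad
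\E[\mathcal Af(S);\,S>x]=-\langle f\rangle,\eqno(5)
$$
provided $f\in C^1$ and $f,f'$ are bounded on the half-line concerned. Define
$\psi_y(t)=(e^{ty}-1-ty)/y^2$, $\psi_K=\E\psi_Y$ and
$$
R_K(u)=\int_0^\infty e^{tu-\psi_K(t)}dt,\qquad
\wR_K(u)=\int_0^\infty e^{-su-\psi_K(-s)}ds.
$$
We write $R_y,\wR_y$ if $K$ is concentrated at $y$. Then $\mathcal AR_K=1$, and
$\mathcal A\wR_K=-1$ where $\wR_K$ is finite. Jensen's inequality gives
$\psi_K\ge\psi_L$ and $\mathcal AR_L\ge1$. Also $\mathcal AI_0\ge-1$, as $I_0$
is convex.

\st{Lemma 2.} {\it $H_-\le0$.}

\pf Otherwise take a maximizing pair. The version of (5) for $\{S<x\}$ and
$\{S\ge x\}$, with the monotonicity of $R_K$ and $\wR_K$, gives
$$
\P(S<x)\ge\frac{R_K(x)}{R_K(x)+\wR_K(x)}
\ge\frac{R_{1.69L}(x)}{R_{1.69L}(x)+\wR_L(x)}.\eqno(6)
$$
This is trivial if $\wR_K(x)=\infty$.

Put $\Delta(s)=\psi_y(-s)-\frac2s\int_0^s\psi_y(-u)du$. Then
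$-\partial_y\psi_y(-s)=s\Delta(s)$. Writing $\wR_y^2$ as the Laplace transform
of a convolution and using Jensen's inequality, we have
$$
\wR_y(x)^2\ge\int_0^\infty se^{\Delta(s)}e^{-sx-\psi_y(-s)}ds
\ge e\,\partial_y\wR_y(x).
$$
Therefore $1/\wR_L(x)\ge1/I_0(x)-L/e$.

Next, comparison of power series gives $\partial_y\psi_y(t)\le t^2\psi_y'(t)/6$
for $t\ge0$. Integrating by parts, $-\partial_yR_y\le(2R_y'+xR_y'')/6$. Choose
$\sigma\le1$ so that $e^{tx-t^2/(2\sigma^2)}$ and $e^{tx-\psi_y(t)}$ have equal
integrals over $t>0$. These functions cross once, and the first has the larger
moments. Hence, with $z=\sigma x$,
$$
\partial_y\frac1{R_y(x)}\le\frac{2R_0'(z)+z_+R_0''(z)}{6R_0(z)^2}.
$$
For $z\le0$ the right-hand side is $\frac13(1/I_0)'(|z|)$. This is below
$\frac13$, and below $\frac14$ if $|z|\le0.6$. For $z\ge0$ it is at most
$\frac14$. Indeed, the numerator is $(z^3+3z)R_0+z^2+2$, we have
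$R_0\ge P=\frac54(1+\frac{z^2}2+\frac{z^4}8)+z+\frac{z^3}3+\frac{z^5}{15}$, and
$$
\tfrac32P^2-(z^3+3z)P-z^2-2\ge\tfrac{11}{32}-\tfrac5{32}z^2+\tfrac{11}{64}z^4>0.
$$
Thus $1/R_{1.69L}(x)\le1/I_0(-x)+cL$, where $c=0.4225$ for $x\ge-0.6$ and
$c=0.564$ otherwise. As $1/I_0(x)+1/I_0(-x)\ge4\phi_0$, inequality (6) yields
$$
\Phi(x)-\P(S<x)\le\frac{c\Phi(x)+(1-\Phi(x))/e}{4\phi_0}\,L
\le\frac{0.4225}{4\phi_0}\,L<CL,
$$
a contradiction. The lemma is proved.

\subsubsection{Location of the maximum of the upper deviation}

From now on {\it $(K,x)$ maximizes $H_+$, and $H_+(K,x)>0$.} Denote
$$
G=\P(S\le x),\quad q=1-G,\quad a=-x,\quad w=L-a,\quad\varphi=\phi(x),
$$
$$
U=x-S,\qquad M(y)=\P(0\le U<y),\qquad b=\tfrac12(3CL-a\varphi),
$$
$$
\omega(y)=\varphi+by-Cy^2,\quad\Pi(y)=y\omega(y),\quad\Omega=\omega(L),\quad
p=\E\omega(Y)=\Omega-C\D Y.
$$

\st{Lemma 3.} {\it $M\ge\Pi$ on $[0,\infty)$. Almost surely $M(Y)/Y=\omega(Y)$
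and $\Pi'(Y)\ge0$.}

\pf Add jumps of size $y$ with a small intensity and standardize again. The
derivative of $H_+$ in the intensity is $\Pi(y)-M(y)$, so it is non-positive.
The intensities of the jumps exceeding any $\eps>0$ can be multiplied by a
factor on either side of 1. Hence $M(Y)=\Pi(Y)$ a.s. If $K(\{0\})>0$,
maximality in $x$ shows that the density of $S$ at $x$ is $\varphi$. Finally,
$\Pi(u)\le M(u)\le\Pi(Y)$ for $u\le Y$. The lemma is proved.

\medskip
Thus $\langle f\rangle$ averages $f(x+Y-U)$ over $0\le U<Y$, with total weight
$\omega(Y)$ for given $Y$. By (4), $p=\langle1\rangle\le\frac12$. Note that
$$
\E\omega(Y)(Y-L)=\E(Y-L)^2(b-CL-CY).\eqno(7)
$$
Let $h$ be the largest point of $[L,2L]$ with $\Pi'(h)\ge0$. Such a point
exists and $Y\le h$, because $\Pi'$ is concave and $\Pi'(0)>0$. Put
$\delta=h-L$ and $v=\delta/h\le\frac12$. The condition $\Pi'(h)\ge0$ has the two
forms
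$$
3Ch\delta\le\varphi(1-ah),\qquad Ch^2\le2\omega(h)-\varphi.\eqno(8)
$$
In particular, $aL\le1$.

\st{Lemma 4.} {\it $0<a<2L/3$ and $w<1$. Consequently $L^2<2.62$, $a<0.82$ and
$\varphi>0.2858$.}

\pf (i) Suppose $x\ge0$. Then $z=CL/(1-\Phi(x))<1$, so $L\le1.88$. By (3),
$p/\varphi\ge1+0.08L^2$. Let $\bar y=\E Y\omega(Y)/p$. From (7) and
$\E Y(Y-L)^2\ge(\D Y)^2/L$ we get
$\bar y-L\le(1-\varphi/p)\D Y/L\le0.38L\ln(p/\varphi)$. By (5),
$q\ge\E\omega(Y)\wR_K(x+Y)$. Use
$\psi_K(-s)\le s^2/2-Ls^3/6+s^4\E Y^2/24$ and Jensen's inequality:
$$
\ln\frac q{1-\Phi(x)}\ge\ln\frac p\varphi-
\frac{\bar yI_1-LI_3/6+I_4\E Y^2/24}{I_0}\,(x).
$$
On $[0,\infty)$ we have $I_1\le0.8I_0$ and $I_4\le3I_0$, while $I_1-I_3/6$
decreases from $\frac23$. So the right-hand side is at least
$$
(1-0.304L)\ln(1+0.08L^2)-z-0.1725L^2\ge-z-0.141L^2-0.05L^3\ge\ln(1-z),
$$
since $z\ge2CL$. This means $H_+\le0$.

(ii) Suppose $\eps=a-2L/3\ge0$. Then $L^2\le\frac32$ and $w\le L/3$. The
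function $R=R_L$ satisfies $R(u+L)=(1+uL)R(u)+L$ and $R'''>0$. The trapezoid
inequality for $R'$ gives
$$
R[w,w,w+D]\le R[w,w,w+L]\le\tfrac12\big(R(w)+wR'(w)\big),\qquad D\le L.\eqno(9)
$$
Let $\mu=R'(w)/R(w)$. Integration by parts and Jensen's inequality give
$\mu^2+L\mu^3/2\le1+w\mu$, so $\mu\le1$. By (5), (7) and (9),
$$
G\le\E\omega(Y)R(x+Y)\le R(w)\big[\Omega+\E(Y-L)^2\beta(Y)\big],
$$
where $\beta(y)=-C+\mu(b-CL-Cy)+\frac12\omega(y)(1+w\mu)$. Insert
$\omega(y)\le\varphi+Cy(\frac32L-y)$ and $\varphi\le\frac32Ce^{-2L^2/9}$, and
maximize in $y$:
$$
\beta/C\le\tfrac14(3-\mu L)e^{-2L^2/9}-1+\tfrac12\mu L+\tfrac1{128}(6L-5\mu)_+^2.
$$
This is convex in $\mu$. For $\mu=0$ and $\mu=1$ it is largest at
$L^2=\frac32$, where it is negative. Hence $G\le\Omega R(w)$.

Substitute $r^2=2\psi_L(t)$ in $R(w)$. We have
$1-Lr/2\le dt/dr\le e^{-tL/3}$. The first inequality follows from
$\psi_L'=t+Lr^2/2$ and $t\le r$. The second is
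$(e^u-1)^2e^{-2u/3}\ge2(e^u-1-u)$, which is checked by differentiation. So
$$
R(w)\le J\equiv\int_0^\infty e^{-\eps t(r)-r^2/2}dr\le I_0(\eps)+\tfrac14\eps LJ.
$$
Since $\Phi(x)=\varphi I_0(a)\ge\varphi(I_0(\eps)-2L/3)$ and $LJ<2$,
$$
\Phi(x)+CL-\Omega J\ge L(C-\tfrac23\varphi)(1-\tfrac12LJ)+\tfrac14\eps\varphi LJ\ge0.
$$
Again $H_+\le0$.

(iii) Suppose $w\ge1$. Then $L\ge1$ and $a\le0.62$. Let $\varphi+\beta y$ be the
chord of $\omega$ on $[0,h]$. Its value at $L$ is
$\bar\omega=\Omega-CL\delta\le p\le\frac12$, whence $1.6\beta\le\varphi$. Also
$2I_1(x+y)\le(1.6+y)I_2(x+y)$. So $(\varphi+\beta y)I_0(x+y)$ is convex on
$[0,h]$, and $q\ge\langle I_0\rangle\ge\bar\omega I_0(w)$. By (8),
$$
\bar\omega\ge\varphi(\tfrac23-\tfrac16aL)+\tfrac12CL^2\ge
C_\infty(1+\tfrac12w^2+\tfrac34aw-\tfrac14a^2).
$$
On the other hand $q<\frac12+\phi_0a-CL\le\frac12-C_\infty(w-a/2)$. Therefore
$$
I_0(w)(1+\tfrac12w^2+\tfrac34aw-\tfrac14a^2)+w-\tfrac12a<1/(2C_\infty)<1.88.
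$$
The left-hand side increases in $w$ and exceeds $1.91$ at $w=1$. The lemma is
proved.

\subsubsection{Comparison with the incomplete gamma function}

Put $R=R_L$, $\wR=\wR_L$ and $\gamma=R(w)/(R(w)+\wR(w))$.

\st{Lemma 5.} {\it We have $\gamma\le\Phi(x)+C_\infty L$ unless
$$
L/3\le a\le L/2,\qquad L^2\le0.6.\eqno(10)
$$
In the case $(10)$}
$$
\gamma\le\Phi(x)+C_\infty L+0.00072L^3(1-L^2/0.6)\le\Phi(x)+0.26607L.
$$

\pf Let $y=L^2=1/\lambda$, $\theta=a/L$, $k=\lambda-\theta\ge0$ and
$f_k(t)=t^ke^{-t}/\Gamma(k+1)$. The substitution $t\mapsto\lambda e^{tL}$ gives
$\gamma=\int_\lambda^\infty f_k$. Put $n=k+\frac23$ and
$Q_k=\int_n^\infty f_k$, so that $Q_k\to\frac12$ as $k\to\infty$. Integration by
parts gives
$$
Q_k-Q_{k+1}=\int_0^1[f_{k+1}(n+t)-f_{k+1}(n)]dt=
\int_0^1\frac{t(1-t)^2(t+\frac23)}{3(n+t)^2}f_{k+1}(n+t)dt.
$$
By Stirling's series $f_{k+1}\le\phi_0(n+\frac12)^{-1/2}$. Let $Z$ have the
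density $\frac{45}4t(1-t)^2(t+\frac23)$ on $[0,1]$, and let $Z'$ be uniform on
$[-\frac1{15},\frac{14}{15}]$. Direct integration gives
$\E(u-Z)_+\le\E(u-Z')_+$ for all $u$. So $\E f(Z)\le\E f(Z')$ for decreasing
convex $f$, and H\"older's inequality gives
$Q_k-Q_{k+1}\le\frac4{135}\phi_0\E(n+Z')^{-5/2}$. Summing,
$$
Q_k\le\tfrac12+\tfrac8{405}\phi_0(k+0.6)^{-3/2}.
$$
With $\kappa=k+\frac12$, Stirling's formula for $\Gamma(\kappa+\frac12)$ reads
$$
1\le\frac{\sqrt t\,f_k(t)}{\phi_0\,(t/\kappa)^\kappa e^{\kappa-t}}
\le e^{1/(24\kappa)}.\eqno(11)
$$
Integrate this over $[\lambda,n]$. Use $e^{1/(24\kappa)}-1\le1/(24\kappa-\frac12)$
and $(t/\kappa)^\kappa e^{\kappa-t}\le1$. For $\theta\le\frac12$, replace the
last bound on $[\kappa,n]$ by $e^{-(t-\kappa)^2/(2n)}$. Together with
$\frac12-\Phi(x)\le\phi_0(a-a^3/6+a^5/40)$ this gives
$\gamma-\Phi(x)-C_\infty L\le\phi_0L^3g(\theta,y)$, where $\eta=\frac23-\theta$
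and
\begin{align*}
g(\theta,y)={}&\frac{8/405}{(1+(0.6-\theta)y)^{3/2}}
+\frac\eta{24+(11.5-24\theta)y}-\frac{\eta^2}{4+2\eta y}\\
&-\frac{\theta^3}6+\frac{\theta^5y}{40}
-\frac{{\bf1}(\theta\le\frac12)}{1296(1+\eta y)^{3/2}}.
\end{align*}
In our range $y\le2.62$, $\theta y\le1$, differentiation shows the following.
The function $g$ increases in $\theta\le\frac13$ and decreases in
$\theta>\frac12$. For $\frac13\le\theta\le\frac12$ it decreases in $y$, with or
without its last term, and it is convex in $y\le0.6$. Both $g(\frac13,0)$ and
$g(\frac12+0,0)$ are below $-0.001$. The maxima of $g(\cdot,0)$ and
$g(\cdot,0.6)$ on $[\frac13,\frac12]$ lie near $0.413$ and $0.423$ and are below
$0.0018$ and $0$, respectively. The lemma is proved.

\medskip
The next lemma shows that jumps of unequal sizes force $U$ away from zero.
First we collect some consequences of (8). Put
$$
B=\Omega-\varphi=\tfrac12L(CL-a\varphi)\ge0,\quad\omega_h=\omega(h),\quad
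\omega_0=\min\{\omega_h,\ \Omega-CL\delta\}.
$$
We have $\Omega-\omega_h=\delta(Ch-B/L)\le\varphi/4$ and
$\Omega-\omega_0\le Ch\delta\le\varphi(1-aL)/3$. Since $aL\ge\frac32a^2$, this
gives the first two of the inequalities
$$
\omega_h\ge\tfrac34\varphi,\quad\omega_0\ge B+C_\infty,\quad
\delta\le\tfrac12\big(\sqrt{L^2+2}-L\big)(1-aL).\eqno(12)
$$
The third follows from $2\delta(L+\delta)+a\delta\le1-aL$. Also $e_1\le v$. If
$\delta=0$, then $Y\equiv L$, and the assertion $G\le\gamma$ of lemma 7 is
immediate from (5). So let $\delta>0$ and put
$$
\Theta=\frac1{v(1-v)[\omega_h+(2\omega_h-\varphi)(1-v)]},\qquad
\varpi(z)=\Big(1-\frac zh\Big)\Big(1+\frac{2z}{3h}\Big).
$$

\st{Lemma 6.} {\it Let $\chi$ be linear, positive and non-decreasing on
$[0,h]$ with $\chi(L)=1$. Let $\ell=\E[\chi(Y)Y^{-1}U;\,0\le U<Y]$. Then for
bounded $\zeta\ge0$}
$$
\omega_0^2\,\E\big[\zeta(Y)d^2\varpi(Y)^2\big]\le L\|\zeta\|\ell,\qquad
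Yd\le L\Theta\ell\ \text{ a.s.},\eqno(13)
$$
$$
\frac{\E d^3}{L^2}\le\Big(\frac{\sqrt{e_2}}{\omega_0^2}+
\frac{0.84e_1}{\omega_0}\Big)\ell.\eqno(14)
$$

\pf Integration of (4) over $u\in[x-t,x]$ gives
$\E\zeta(Y)(M(t)-M(Y))_+\le t\|\zeta\|/2$. This is a lower bound for the inverse
function of $M$, whose integral over $[0,M(y)]$ equals $\E[U;\,0\le U<y]$. Hence
$$
\|\zeta\|\,\E[U;\,0\le U<y]\ge\E\zeta(Y)(M(y)-M(Y))_+^2.
$$
Trivially, also $\E[U;\,0\le U<y]\ge z(M(y)-M(z))_+$ for every $z\ge0$. In both
bounds $M$ may be replaced by $\Pi$ at $K$-almost all points.

Let $z\le L$ and $\xi=z/h$. By (8) and (12),
$$
\Pi[z,h]\ge(1-\xi)\big(\omega_h+(2\omega_h-\varphi)\xi\big)\ge\omega_h\varpi(z),
$$
and the middle expression is smallest at $z=L$. The function $\Pi[z,y]$ is
concave in $y$, and $\Pi[z,0]\ge\varphi$. So $\Pi[z,y]\ge\varpi(z)l(y)$, where
$l$ is linear with $l(0)=\min\{\varphi,\omega_h\}$ and $l(h)=\omega_h$. Note that
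$l(L)=\omega_0$. The function $\chi(y)l(y)^2(y-z)_+^2/y$ is convex, and Jensen's
inequality gives the first part of (13). Concavity also gives
$\Pi[z,y]/y\ge\Pi[z,h]/h$. Hence $z(L-z)\Pi[z,h]\le h\ell$ for $K$-almost all
$z\le L$, and the second part follows.

For (14) write $d^3=d^3\varpi^2+d^3(1-\varpi^2)$. To the first term apply (13)
with $\zeta(Y)=d$. For the second, with $\xi=Y/h$, use $d/L\le1-\xi$, the
elementary inequality $(1-\xi)(1-\varpi^2)\le0.84\xi\varpi$, and
$d\xi\varpi\le\ell/\omega_h$. The lemma is proved.

\st{Lemma 7.} {\it $G\le\gamma$. Moreover, $(10)$ holds, and for
$\chi\equiv1$}
$$
\ell\le\min\{L^3/400,\ 0.00021L\}.
$$

\pf {\it Step 1. The comparison function.} Let $A=(1-\gamma)R-\gamma\wR$. Its odd
derivatives are positive, $A(w)=0$, and $A(u+L)=(1+uL)A(u)+L$. Put
$\alpha=A'(w)$. As in (9),
$$
A[w,w,w+L]\le\alpha w/2,\qquad1/\alpha\le1+wL/2.\eqno(15)
$$
The function $g(t)=A'(w+tL)/\alpha$ satisfies
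$$
0\le g[0,0,1,1,2]=-\tfrac54g(0)-\tfrac12g'(0)+g(1)-g'(1)+\tfrac14g(2).
$$
With $u=wL$ the recurrence gives $g(1)=1+u$, $g'(1)=(1+u)g'(0)+2L^2$ and
$g(2)=(1+u)(1+u+L^2)+L^2/\alpha$. Consequently
$$
\frac{A''(w)}\alpha\le\fr{(2.5uL-a(6+u))}{6+4u}.
$$
The derivative of the right-hand side in $a$ is at most $-0.85$, because
$L^2\ge\max\{u,u^2\}$. Its value at $a=(L-1)_+$ is at most
$m_0=\frac14\min\{L^2,1/L\}$. Thus
$$
A''(w)/\alpha\le m\equiv m_0-0.85s,\qquad s=a-(L-1)_+,\qquad m\ge-\tfrac13.
$$

Let $T=|\wR'''(w)|$. Bound $\psi_L(-t)$ from below by its tangent at $t=2$. With
(15) this gives
$$
\frac T{24\alpha}\le\frac{(1+wL/2)\exp\{(1-(1+2L)e^{-2L})/L^2\}}
{4\,(w+(1-e^{-2L})/L)^4}\le0.999\,\tau,\qquad\tau=0.12-0.06L+0.3a.
$$
The middle expression is convex in $w$, so the last inequality need only be
checked for $w=L/3$ and $w=\min\{L,1\}$. The ratio to $\tau$ is largest, about
$0.987$, for $w=L/3$ and $L$ near $0.95$. By lemma 5, $\gamma+q\le1.0001$. Also
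$q\le\frac12$, as $a<2L/3$. Hence for $t\ge0$
$$
\frac{\gamma T}{6\alpha}(q+t)\le\tau(1+t)^2,\qquad
\frac{\gamma T}{6\alpha}(q-t)\le\tau(1-2t)_+.\eqno(16)
$$

{\it Step 2. The basic inequality.} Let $f$ coincide with $\wR$ on
$[w,\infty)$, and with the cubic Taylor polynomial of $\wR$ at $w$ to the left of
$w$. Then $f\le\wR$ and $|f'''|\le T$. For $u>x$ we have $1+uL>0$ and $u+L>w$, so
$f[u,u+L]-uf(u)\ge-1$. Therefore $\mathcal Af(u)\ge-1-T\D Y/6$. By (5),
$$
G-\gamma=(1-\gamma)G-\gamma q\le\langle(1-\gamma)R-\gamma f\rangle+
\gamma qT\,\D Y/6.
$$
For $|D|\le L$ the function $(1-\gamma)R-\gamma f$ at $w+D$ does not exceed
$$
F(D)=\alpha D+\frac{\alpha D^2}2\Big(m+\frac{(w-m)D_+}L\Big)+\frac{\gamma TD^3}6.
$$
For $D\le0$ this is Taylor's formula. For $D\ge0$, the part of $A[w,w,w+D]$
coming from $R$ is convex in $D$, and the part coming from $\wR$ increases with
slope at most $\gamma T/6$; now use (15). If $L\le0.6$, we redefine
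$F(D)=\alpha(D+wD^2/2)$ for $D\ge0$. By (15) this is a majorant too.

We need $F$ at $D=Y-L-U$. If $m\le0$, then $F'\ge\varkappa\alpha$ with
$\varkappa=1-L/(18(1+L))$, and we take $\chi\equiv1$. If $m>0$, then
$F(D)-\alpha D-\alpha m(-D)_+^2/2$ is non-decreasing. Moreover,
$$
(L-y+u)_+^2\le(L-y)_+^2+u\,\frac{L^2-(L-y)_+^2}y,\qquad0\le u\le y.
$$
The last fraction is convex in $y$. Bounding it by its chord on $[0,h]$ produces
a weight $\varkappa\chi(y)$ as in lemma 6, with $\varkappa=1-mL(1+v^2)/2$. In
both cases (7) gives
$$
G-\gamma\le\alpha\big[\E(Y-L)^2c(Y)-\varkappa\ell\big],\eqno(17)
$$
where, for $y=L+D$,
$$
c(y)=b-CL-Cy+\omega(y)\frac{F(D)-\alpha D}{\alpha D^2}+\frac{\gamma qT}{6\alpha}.
$$

{\it Step 3. Bounds for $c$.} On $[0,L]$ we have
$\varphi\le\omega(y)\le\varphi+by$. By (16) and convexity,
$$
Lc(tL)\le(1-t)(B+k_0)+tLc_-,\qquad0\le t\le1,
$$
$$
k_0=L\big[\tfrac12\varphi m+\tau(1-2\varphi L)_+\big],\qquad
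c_-=b-2CL+\tau+\tfrac12(\varphi m+bLm_0).
$$
For $L\le1$ we have $\phi(2L/3)\le\varphi\le\phi_0$, and substitution gives
\begin{gather*}
k_0\le\tfrac18\varphi L^3+L(0.12-0.06L)(1-2\varphi L)+
\tfrac23L^2(0.3-0.425\varphi-0.6\varphi L)_+,\\
c_-\le0.12-0.1929L+0.05(L^2+L^4).
\end{gather*}
For $L\ge1$ it gives $c_-\le-0.023+\varphi/8+s(0.3-0.9875\varphi)\le0.028$. In
this range $k_0\le0.063$. Indeed, either $k_0\le\varphi/8$, or
$k_0=L\tau+0.005\varphi-\varphi(2L^2\tau+0.425Ls-0.12)$. In the last term use
$\varphi\ge0.3989-0.139a$. The resulting bound is convex in $a$, and it is below
$0.063$ at $a=L-1$ and at $a=\min\{2L/3,0.82\}$.

Next we find $c^*\ge0$ with $Dc(L+D)\le c^*$ for $0\le D\le\delta$. Here
$C_\infty\le\omega(L+D)\le\Omega$. If $L\le0.6$, then
$$
c(L+D)+CD\le b-2CL+\tfrac12\Omega w+\tau\le0.12+0.0065L+0.0666L^3\le0.1383,
$$
so we can take $c^*=0.018$. If $L>0.6$, then (16) gives
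$c(L+D)\le c_1+\sigma D$, where
\begin{gather*}
c_1=b-2CL+\tau+\tfrac12\Omega m_0-0.113s,\\
\sigma=\Omega\Big[\tau(2+\Omega\delta)+\frac{w-m_0}{2L}\Big]+\frac{0.113s}L-C.
\end{gather*}
For $L\le1$ use $\Omega\le\phi_0(1-aL/2)+CL^2/2$ and $\Omega\delta\le0.21$. This
gives
$$
c_1\le0.122-0.1929L+0.05L^2+0.0167L^4,\qquad\sigma\le0.008+0.1aL,
$$
so that $\sigma\delta\le0.014$ by (12). For $L\ge1$ use $\Omega\le0.54$, which
follows from $w\le1$. This gives $c_1\le0$ and $\sigma\le0.008+0.29a$, so that
$\sigma\delta\le0.029$. Thus $c^*=c_+\delta$ is admissible, with
$c_+=0.041,\ 0.025,\ 0.029$ in the last three rows of the table below.

{\it Step 4. Absorption.} Since $\E(Y-L)_+=\E d$, with $t=Y/L$ we have
$$
\E(Y-L)^2c(Y)\le\E\,d\big[(B+k_0+c^*)(1-t)^2+(Lc_-+c^*)t(1-t)+c^*t\big].
$$
From here on $k_0$ and $c_-$ stand for positive upper bounds. By (12)--(14) and
the inequality between the arithmetic and geometric means, the right-hand side
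is at most $\Xi\ell$, where
$$
\Xi=\frac{\sqrt{e_2}}{4(C_\infty-k_0-c^*)}+
0.84e_1\frac{B+k_0+c^*}{B+C_\infty}+\Xi',\qquad
\Xi'=\Theta\big[c^*+e_1(c^*+Lc_-)\big].
$$
For $L\le0.6$ we have $Lc_-\le0.021$ and $\omega_h\ge0.2762$, and the definition
of $h$ gives $v\ge0.34$. So $\Theta\le11.22$. For $L>0.6$, (8) gives
$\Theta\le h/[L\delta(\sqrt{C\varphi}+CL)]$. As $e_1\le v$, it follows that
$$
\Xi'\le\frac{1.263c_+h/L+c_-}{\sqrt{C\varphi}+CL},
$$
with $c_-=0.029,\ 0.028,\ 0.028$ in the last three rows. Inserting (3), (12) and
the least favourable value of each parameter separately, we obtain:
\begin{center}
\begin{tabular}{c|cccc|cc}
$L$&$B\le$&$k_0\le$&$c^*\le$&$\Xi'\le$&$\Xi\le$&$\varkappa\ge$\\\hline
$(0,\,0.6]$&0.048&0.041&0.0180&0.318&0.935&0.966\\
$(0.6,\,0.75]$&0.075&0.046&0.0192&0.261&0.910&0.937\\
$(0.75,\,1]$&0.134&0.063&0.0107&0.158&0.855&0.858\\
$(1,\,1.62)$&0.190&0.063&0.0107&0.145&0.855&0.866
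\end{tabular}
\end{center}
So $\Xi<\varkappa$, and (17) gives $G\le\gamma$. As $H_+>0$, lemma 5 now forces
(10).

Under (10) we have $m<0$, $\chi\equiv1$, $\varkappa\ge0.975$, $\alpha\ge0.83$,
$\varphi\ge0.37$, $\omega_0\ge0.2775$, $v\ge\frac14$ and $\Theta\le13$. By (17)
and lemma 5,
$$
0.83(0.975-\Xi)\ell\le\gamma-\Phi(x)-CL\le\min\{0.00072L^3,\ 0.00006L\}.
$$
With $\Xi\le0.935$ this gives $\ell\le0.00181L$. By lemma 6, $\E d\le24\ell$, so
$e_2\le e_1\le0.044$. With these values $\Xi\le0.62$, and the same inequality
gives the stated bound. The lemma is proved.

\st{Lemma 8.} {\it Let $\eps=\min\{0.035L^2,\,0.003\}$ and $z=(1-\eps)L$. Then
$K$ is concentrated on $[0,\eps L]\cup[z,\frac32L]$, and
$v_0\equiv K[0,\eps L]\le\eps^2$.}

\pf We have $14\ell\le\eps L$. The second part of (13) excludes the interval
$(\eps L,z)$. The first part, with $\zeta$ the indicator of $[0,\eps L]$, gives
$v_0\le\eps^2$. It follows that
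$$
\E(Y-L)_+\le1.01\eps L,\qquad\D Y\le1.02\eps L^2,\qquad
\E[Y^{-1};\,Y\ge z]\ge0.99/L.
$$
By (4), an interval of length at most $\frac34L$ has probability at most $0.51L$
under $S$. Also $\E[U;\,0\le U<z]\le1.02L\ell$.

Suppose $M(y)=\Pi(y)$ for some $y=(1+r)L$ with $\frac12\le r\le1$. Put
$u=y-\frac54L\in[\frac14L,\frac34L]$. Then $M(u)\ge\Pi(z)-4.1\ell$. Also
$M(u)\le\Pi(y')$ for some $y'\in[z,L/(1-v_0)]$. Hence $|M(u)-\Pi(L)|\le\eps L$.
The equality in (4), at the points $x$ and $x-u$, gives
$$
\E\frac{M(u+Y)-M(u)}Y=p-\E[a+U;\,0\le U<u]\ge\Omega(1-aL)-\eps.
$$
On the left, the values $Y\le\eps L$ contribute at most $\eps/2$, by (4). For
the other values, $M(u+Y)\le\Pi(y)+0.51L\,{\bf1}(Y>\frac54L)$, and
$\P(Y>\frac54L)\le4.04\eps$. So the left-hand side is at most
$$
\frac{\Pi(y)-\Pi(L)}L+4\eps\le r\varphi(1-aL)-0.39r^2L^2+4\eps.
$$
Since $\Omega\ge\varphi$ and $\varphi(1-aL)\ge0.43L^2$, we arrive at
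$0.3L^2\le5\eps$, which is false. The lemma is proved.

\subsection{Proof of theorem 1}

First take $C=0.26607$. If $\sup H_+>0$, lemmas 5 and 7 give
$G\le\gamma\le\Phi(x)+CL$, a contradiction. Hence $C_P\le0.26607$, and we may now
take $C=C_P$. By lemma 2 it remains to exclude a positive maximum of $H_+$. Such
a maximum satisfies (10) and lemma 8.

Let $\lambda=\E[Y^{-2};\,Y\ge z]$ be the intensity of the large jumps. Let
$\xi_i\in[z,\frac32L]$ be their sizes and $\mu=\E\xi_1$. Then
$$
S=\xi_1+\ldots+\xi_{N_\lambda}-\lambda\mu+\mu Z_0,
$$
where $Z_0$ is independent of the rest and centered, with variance
$s^2=v_0/\mu^2\le0.000107$. By Lyapunov's inequality,
$\sqrt\lambda L\ge(1-v_0)^{3/2}$, $\mu\sqrt\lambda\le1$ and
$\mu\le L/(1-v_0)$. Also $\lambda\le z^{-2}$. The jumps of $Z_0$ are at most
$\eps L/\mu$, so
$$
\E Z_0^4\le0.00033s^2,\qquad\E|Z_0|\ge s^3(\E Z_0^4)^{-1/2}\ge55s^2.\eqno(18)
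$$

Write $\lambda+x/\mu=j+r$ with an integer $j$ and $|r|\le\frac12$. By (10),
$\lambda\ge1.66$, $j\ge1$ and $-0.17\le\lambda-j\le1.01$. Formula (11) shows that
$p_i=\P(N_\lambda=i)$ satisfy $\sqrt\lambda\,p_j\ge0.34$ and
$\sqrt\lambda\,p_i\le0.44$ for all $i$.

Put $Z_1=\sum_{i\le j}(\xi_i/\mu-1)$. This is a centered sum of independent terms
$(\xi_i-z)/\mu\in[0,0.51]$ whose means add up to at most $0.04$. In particular
$Z_1\ge-0.04$. Stopping the sum when it first passes a given level, we see that
$\E(Z_1-t)_+\le0.55\,\P(Z_1>t)$ for $t\ge-0.55$. So $\P(Z_1>t)\ge|t|/0.55$ for
$-0.55\le t\le0$. For every $c\in[0.29,0.4]$ and all real $t$ this implies
$$
ct+0.34\,\P(Z_1>t)\ge0.2|t|-0.6(-t-0.55)_+.\eqno(19)
$$

If $N_\lambda=j+i$ with $i\ge0$, then $S\le x$ implies $Z_0+Z_1+0.99i\le r$. By
Markov's inequality,
$$
G\le\P(N_\lambda\le j)-p_j\P(Z_1>r-Z_0)+
\frac{0.44}{\sqrt\lambda}\sum_{i\ge1}\frac{\E Z_0^4}{(0.99i-0.54)^4}.
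$$
By the definition of $C_P$ and the mean value theorem, for some
$c\in[0.29,0.4]$
$$
\P(N_\lambda\le j)\le\Phi\Big(\frac x{\mu\sqrt\lambda}\Big)+
\frac{C_P-cr}{\sqrt\lambda}\le\Phi(x)+C_PL+\frac{s^2-cr}{\sqrt\lambda}.
$$
Here we used $x<0$. Now apply (19) with $t=r-Z_0$. Note that
$\E|r-Z_0|\ge\frac12\E|Z_0|$ and $(Z_0-0.05)_+\le844Z_0^4$. By (18),
$$
\sqrt\lambda\,H_+\le s^2-0.1\,\E|Z_0|+520\,\E Z_0^4\le0.
$$
This contradiction proves the theorem.

\section{The exact constant for Poisson random sums}

\st{Theorem 2.} {\it If $X\ge0$ and $0<\E X^3<\infty$, then for every
$\lambda>0$
$$
\rho(F_\lambda,\Phi)\le C_P\frac{\E X^3}{(\E X^2)^{3/2}\sqrt\lambda}.
$$
Equality holds for $X\equiv1$ and some $\lambda$.}

\pf The standardized sum is the variable $S$ of theorem 1 for
$$
K(\cdot)=\E\big[X^2;\,X/\sqrt{\lambda\E X^2}\in\cdot\,\big]\big/\E X^2,\qquad
L=\frac{\E X^3}{(\E X^2)^{3/2}\sqrt\lambda}.
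$$
Equality holds at a maximizer of (2). The theorem is proved.

\st{Remark 3.} In the same way theorem 1 applies to shot noise. For the
compensated integral of $f\ge0$ against a Poisson measure with intensity $\nu$,
normalized by $\int f^2d\nu=1$, the uniform distance to $\Phi$ is at most
$C_P\int f^3d\nu$. The constant is again exact.

\section{Mixed Poisson random sums}

Let $\Lambda$ be a positive random variable. Given $\Lambda$, let $N$ be Poisson
with mean $\Lambda$, and let $(\Lambda,N)$ be independent of the summands.

\st{Theorem 3.} {\it If $X\ge0$ and $0<\E X^3<\infty$, then
$$
\sup_x\bigg|\P\Big(\sum_{i=1}^NX_i\le x\Big)-
\E\Phi\Big(\frac{x-\Lambda\E X}{\sqrt{\Lambda\E X^2}}\Big)\bigg|\le
C_P\frac{\E X^3}{(\E X^2)^{3/2}}\,\E\Lambda^{-1/2}.
$$
No smaller constant serves for all $X$ and $\Lambda$.}

\pf Apply theorem 2 conditionally on $\Lambda$. Degenerate $X$ and $\Lambda$ show
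that the constant is exact. The theorem is proved.

\medskip
For a negative binomial number of claims, $\Lambda$ has a gamma distribution. If
its shape is $r>\frac12$ and its mean is $rt$, the last factor in theorem 3
equals $\Gamma(r-\frac12)/(\Gamma(r)\sqrt t)$.

\bigskip
{\small\centerline{R E F E R E N C E S}
\begin{enumerate}
\item D. Alfers and H. Dinges. A normal approximation for beta and gamma tail
probabilities. -- {\it Z. Wahrsch. verw. Geb.}, 1984, Vol. 65, p. 399--420.
\item L. Goldstein and G. Reinert. Stein's method and the zero bias
transformation with application to simple random sampling. -- {\it Ann. Appl.
Probab.}, 1997, Vol. 7, p. 935--952.
\item H. He and G. Cheng. The Berry--Esseen constant conjecture is eventually
true. -- arXiv:2609.06358, 2026.
\item V. Korolev and I. Shevtsova. An improvement of the Berry--Esseen
inequality with applications to Poisson and mixed Poisson random sums. --
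arXiv:0912.2795, 2009.
\item R. Michel. On Berry--Esseen results for the compound Poisson distribution.
-- {\it Insurance: Mathematics and Economics}, 1993, Vol. 13, p. 35--37.
\item G. V. Rotar. A problem of storage control. -- {\it Theory Probab. Appl.},
1972, Vol. 17, No. 3, p. 597--599.
\item M. R. Sampford. Some inequalities on Mill's ratio and related functions.
-- {\it Ann. Math. Statist.}, 1953, Vol. 24, p. 130--132.
\item I. G. Shevtsova. On the accuracy of the normal approximation to compound
Poisson distributions. -- {\it Theory Probab. Appl.}, 2014, Vol. 58,
p. 138--158.
\item I. G. Shevtsova. Estimates of the accuracy of asymptotic probability
models. -- arXiv:1912.06482, 2019 (in Russian).
\item C. Stein. A bound for the error in the normal approximation to the
distribution of a sum of dependent random variables. -- {\it Proc. Sixth
Berkeley Symp.}, 1972, Vol. 2, p. 583--602.
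\item A. M. Zubkov and A. A. Serov. A complete proof of universal inequalities
for the distribution function of the binomial law. -- {\it Theory Probab.
Appl.}, 2013, Vol. 57, p. 539--544.
\end{enumerate}}

\end{document}
```

One correction to the source above: in Step 1 of Lemma 7, `\fr{(2.5uL-a(6+u))}{6+4u}` should read `\frac{2.5uL-a(6+u)}{6+4u}`.
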